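\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\one}{{\bf 1}}

\numberwithin{equation}{section}

\begin{document}

\title[Lorentz function spaces and Lorentz operator ideals]{Non-embedding of Lorentz function spaces into Lorentz operator ideals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Sukochev and Zanin proved that $L_{p,q}(0,1)$ can be isomorphic to a subspace of the Lorentz ideal $\cC_{r,s}$ only if $p=q=2$ or $p=q=s>2$. Gao and Huang then ruled out the second possibility. We obtain both results by one short, self-contained argument, valid for all $0<p,q,r,s<\infty$. It uses Gaussian variables, a gliding hump and the law of large numbers.
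\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
For quasi-Banach spaces $X$ and $Y$, the notation $X\hookrightarrow Y$ means that $Y$ has a subspace isomorphic to $X$. Let $\cC_{r,s}$ be the ideal of operators on a separable infinite-dimensional Hilbert space $H$ whose singular values belong to $\ell_{r,s}$. This note gives an elementary proof of the following theorem.

\begin{thm}\label{main}
Let $0<p,q,r,s<\infty$. Then $L_{p,q}(0,1)\hookrightarrow\cC_{r,s}$ if and only if $p=q=2$.
\end{thm}

The statement is known. Huang, Sukochev and Zanin proved it for $(r,s)=(p,q)$ \cite[Theorem 1.2]{HSZ}, which settled a question from \cite{AHS}. For arbitrary indices they showed that an embedding forces $p=q=2$ or $p=q=s>2$ \cite[Theorem 1.5]{HSZ}. The latter case was excluded by Gao and Huang \cite{GH}. Theorem \ref{main} contains these three results, and its proof below depends on none of them.

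\subsection{Background and method}
Arazy and Lindenstrauss \cite[Theorem 6]{AL} showed that the Schatten class $\cC_p$, $p>2$, contains no copy of $L_p(0,1)$. Astashkin, Huang and Sukochev \cite{AHS} carried this over to other symmetric spaces, including a part of the Lorentz scale.

The proof in \cite{HSZ} treats $p<2$, $p=2$ and $p>2$ by different methods. Its tools include stable random variables, Holub's theorem on subspaces of the compact operators, an embedding of a function space on $(0,\infty)$ into $L_{p,q}(0,1)$ obtained from the Kruglov property, operator H\"older estimates for fractional powers, and tensor product estimates in $L_{2,q}$. The case $p=q=r=s>2$ is quoted there from \cite{AL}. The argument of \cite{GH} requires, in addition, the matrix Bernstein inequality and lower estimates for operators which are disjoint on one side.

We need none of these tools, and we make no distinction between values of $p$ and $q$. Given an embedding, we show in three steps that $\norm{\cdot}_{p,q}$ and $\norm{\cdot}_2$ are equivalent on step functions.
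\begin{enumerate}[{\rm (1)}]
\item We multiply a dyadic step function $f$, $|f|\le1$, by a suitable Gaussian variable on each interval of length $2^{-k}$ and apply the embedding. As $k\to\infty$, the initial columns of the resulting operators $T_kf$ factor through one operator $h\in\cC_{r,s}$ \emph{which does not depend on $f$} (Section \ref{s:dom}).
\item Hence, some $\ell_2$-average of the operators $T_kf$ is close to $vh+hv^*+a$. Here $v$ is a contraction and $a$ is a diagonal block, which is negligible unless $s=2$ (Section \ref{s:dec}).
\item We apply this to independent copies $f_1,f_2,\dots$ of $f$. Since $h$ is compact, it turns out that $\|(\frac1N\sum_{j\le N}f_j^2)^{1/2}\|_{p,q}$ does not depend on $N$, up to constants. This quantity equals $\norm{f}_{p,q}$ for $N=1$ and tends to $\norm{f}_2$ as $N\to\infty$ (Section \ref{s:proof}).
\end{enumerate}

Several ideas are borrowed. Making the images of dyadic pieces orthogonal on one side is a feature of the Haar system arguments in \cite{AL,AHS,GH}. Passing to a limit of their square functions is modelled on the theory of embeddings into Banach lattices \cite{JMST,HK}. The splitting into a column, a row and a diagonal part comes from \cite{AL,Arazy}, and we follow the form it takes in \cite[Theorem 5.1]{HSZ}, where weak operator limits of $x_j^*x_j$ also appear. Lemmas \ref{disjoint} and \ref{average} are versions of classical facts about $\ell_{r,s}$, see \cite{ACL,CD}. The simplification comes from using the same $h$ for all $f$, together with the law of large numbers.

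\section{Elementary properties of Lorentz spaces and ideals}\label{s:pre}

Scalars may be real or complex. We write $|B|$ for the Lebesgue measure of a set $B$, $\mu(f)$ for the decreasing rearrangement of $|f|$, and $(f\otimes g)(t,\omega)=f(t)g(\omega)$. On $(0,1)$ or on $(0,1)^2$, the space $L_{p,q}$ is defined by the quasi-norm
$$\norm{f}_{p,q}=\Big(\int_0^1\mu(t;f)^q\,dt^{q/p}\Big)^{1/q}.$$
For $x\in B(H)$, let $\norm{x}_\infty$ be the uniform norm and let $\mu(0;x)\ge\mu(1;x)\ge\cdots$ be the singular values. Throughout, $\cI=\cC_{r,s}$ and
$$\norm{x}_\cI=\Big(\sum_{i\ge0}\mu(i;x)^sw_i\Big)^{1/s},\qquad w_i=(i+1)^{s/r}-i^{s/r}.$$
Thus, $\norm{x}_\infty\le\norm{x}_\cI=\norm{x^*}_\cI$, and multiplication by a contraction on either side does not increase $\norm{\cdot}_\cI$. Fix $C\ge1$ which serves as a quasi-triangle constant for both $L_{p,q}$ and $\cI$. In either space, finite sums satisfy
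\begin{equation}\label{qt}
\Big\|\sum_{i\ge1}x_i\Big\|\le\sum_{i\ge1}C^i\norm{x_i}.
\end{equation}

Fix an orthonormal basis of $H$ and let $P_n$ be the projection onto the span of its first $n$ vectors. Finite rank operators are dense in $\cI$, so $xP_n$, $P_nx$ and $P_nxP_n$ converge to $x$ in $\cI$ whenever $x\in\cI$. By the min-max principle, $\mu(i;x)$ depends continuously on $x^*x$ in the uniform norm, and $\mu(i;xP_n)\uparrow\mu(i;x)$ for every $x\in B(H)$.

We write $A\lesssim B$ if $A\le cB$, where $c$ depends only on $p,q,r,s$ and on the embedding under consideration, and $A\asymp B$ if $A\lesssim B\lesssim A$. The set of finitely supported real sequences $\alpha$ with $\sum_i\alpha(i)^2=1$ is denoted by $S$.

\begin{lem}\label{gauss}
If $g$ is a standard Gaussian variable on $(0,1)$, then $\norm{f\otimes g}_{p,q}\asymp\norm{f}_{p,q}$ for $f\in L_{p,q}(0,1)$.
\end{lem}
\begin{proof}
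Let $B_i=\{|g|>i\}$. We have
$$\chi_{B_1}\le|g|\le\sum_{i\ge0}\chi_{B_i},\qquad \norm{f\otimes\chi_{B_i}}_{p,q}=|B_i|^{1/p}\norm{f}_{p,q}.$$
This gives the lower estimate. Since $|B_i|\le2e^{-i^2/2}$, the series $\sum_iC^{i+1}|B_i|^{1/p}$ converges. The upper estimate now follows from \eqref{qt} and monotone convergence.
\end{proof}

We call operators $a_1,a_2,\dots$ \emph{disjoint blocks} if $a_j=e_ja_je_j$ for some pairwise orthogonal finite rank projections $e_j$. The non-zero singular values of a sum of disjoint blocks are those of the summands, taken together.

\begin{lem}\label{disjoint}
Let $\{a_j\}_{j\ge1}$ be disjoint blocks with $\norm{a_j}_\infty\to0$ and $\norm{a_j}_\cI\to\beta<\infty$. For every $N\ge1$,
$$\lim_{j_1\to\infty}\cdots\lim_{j_N\to\infty}\norm{a_{j_1}+\cdots+a_{j_N}}_\cI=N^{1/s}\beta.$$
\end{lem}
\begin{proof}
Let $a$ be a sum of finitely many of the blocks and let $m$ be its rank. It suffices to show that $\norm{a+a_j}_\cI^s\to\norm{a}_\cI^s+\beta^s$. For large $j$, the block $a_j$ is disjoint from $a$ and $\norm{a_j}_\infty$ is less than every non-zero singular value of $a$. Hence,
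$$\norm{a+a_j}_\cI^s=\norm{a}_\cI^s+\sum_{i\ge0}\mu(i;a_j)^sw_{i+m}.$$
Each term of this series tends to $0$ as $j\to\infty$, and $w_{i+m}/w_i\to1$ as $i\to\infty$. Therefore, its sum has the same limit as $\sum_i\mu(i;a_j)^sw_i$, namely $\beta^s$.
\end{proof}

\begin{lem}\label{average}
Let $\{a_i\}_{i\ge1}$ be disjoint blocks such that $\norm{\sum_i\alpha(i)a_i}_\cI\le M$ for all $\alpha\in S$, and let $\epsilon>0$. There is $\alpha\in S$ such that $a=\sum_i\alpha(i)a_i$ satisfies $\norm{a}_\infty\le\epsilon$ and, if $s\ne2$, even $\norm{a}_\cI\le\epsilon$.
\end{lem}
\begin{proof}
The disjoint blocks $b_j=2^{-j/2}\sum_{2^j\le i<2^{j+1}}a_i$ satisfy $\norm{b_j}_\cI\le M$ and $\norm{b_j}_\infty\le2^{-j/2}M$. This settles the case $s=2$.

Let $s\ne2$, and pass to a subsequence with $\norm{b_j}_\cI\to\beta$. The operators $N^{-1/2}(b_{j_1}+\cdots+b_{j_N})$, $j_1<\cdots<j_N$, have the required form. By Lemma \ref{disjoint}, their quasi-norms come arbitrarily close to $N^{\frac1s-\frac12}\beta$. If $s>2$, this number is less than $\epsilon$ for large $N$. If $s<2$, it is zero, because it is at most $M$ for every $N$.
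\end{proof}

\section{A dominating operator}\label{s:dom}

In this section and the next one, we assume that $L_{p,q}(0,1)\hookrightarrow\cI$. Let $D_k$, $k\ge1$, be the space of real functions on $(0,1)$ which are constant on every dyadic interval $\Delta$ of length $2^{-k}$. The value of $f\in D_k$ on $\Delta$ is denoted by $f(\Delta)$. The embedding will be used only through the following statement.

\begin{thm}\label{domination}
There are real-linear maps $T_k:D_k\to\cI$, $k\ge1$, with self-adjoint values, and a positive operator $h\in\cI$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item\label{square} For every finite sequence of functions $f_k\in D_k$,
$$\Big\|\sum_kT_kf_k\Big\|_\cI\asymp\Big\|\Big(\sum_kf_k^2\Big)^{1/2}\Big\|_{p,q}.$$
\item\label{factor} Given $n$, for all sufficiently large $k$ and every $f\in D_k$ with $|f|\le1$ there is a contraction $u\in B(H)$ such that $(T_kf)P_n=uhP_n$.
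\end{enumerate}
\end{thm}
\begin{proof}
The measure spaces $(0,1)$ and $(0,1)^2$ are isomorphic, so there is an isomorphic embedding $T:L_{p,q}((0,1)^2)\to\cI$. Restrict it to real functions, identify $H\oplus H$ with $H$, and compose $T$ with the real-linear map $x\mapsto\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$, which multiplies $\norm{\cdot}_\cI$ by $2^{1/r}$. We may thus assume that $T$ is real-linear and has self-adjoint values.

Let $G\subset L_2(0,1)$ be the real linear span of an infinite sequence of independent standard Gaussian variables. Every element of $G$ is a centred Gaussian variable. Going through the dyadic intervals one at a time, choose an orthonormal system $\{g_\Delta\}\subset G$ such that the operators $x_\Delta=T(\chi_\Delta\otimes g_\Delta)$ satisfy
\begin{equation}\label{orth}
P_kx_{\Delta'}x_\Delta P_k=0\quad\text{whenever }\Delta\ne\Delta'\text{ and }|\Delta|=|\Delta'|=2^{-k}.
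\end{equation}
This is possible because the intervals $\Delta'$ preceding $\Delta$ impose only finitely many homogeneous linear conditions on $g_\Delta$, while $G$ is infinite-dimensional. The identity with $\Delta$ and $\Delta'$ interchanged follows by taking adjoints. Set
$$T_kf=\sum_{|\Delta|=2^{-k}}f(\Delta)x_\Delta,\qquad f\in D_k.$$

We have $\sum_kT_kf_k=TF$, where $F=\sum_k\sum_{|\Delta|=2^{-k}}f_k(\Delta)\chi_\Delta\otimes g_\Delta$. For fixed $t$, the variable $F(t,\cdot)$ is centred Gaussian with variance $\sum_kf_k(t)^2$. Hence, $F$ has the same distribution as $(\sum_kf_k^2)^{1/2}\otimes g$, and Lemma \ref{gauss} yields \eqref{square}.

Let $y_k=T_k\chi_{(0,1)}$. If $\xi\in P_kH$, then the vectors $x_\Delta\xi$, $|\Delta|=2^{-k}$, are pairwise orthogonal by \eqref{orth}. Consequently, for $f\in D_k$ with $|f|\le1$,
\begin{equation}\label{monotone}
\norm{(T_kf)\xi}_H^2=\sum_{|\Delta|=2^{-k}}f(\Delta)^2\norm{x_\Delta\xi}_H^2\le\norm{y_k\xi}_H^2,\qquad\xi\in P_kH.
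\end{equation}
By \eqref{square}, the sequence $\{y_k\}$ is bounded in $\cI$. Both \eqref{square} and the inequality between the outer terms of \eqref{monotone} remain true if we pass to a subsequence of $\{T_k\}$ and restrict its $k$-th term to $D_k$. So we may assume that $y_k^2\to y\ge0$ in the weak operator topology. For each $n$, we then have $P_ny_k^2P_n\to P_nyP_n$ in the uniform norm. These operators have rank at most $n$, and therefore
$$\|y^{1/2}P_n\|_\cI=\lim_k\norm{y_kP_n}_\cI\le\sup_k\norm{y_k}_\cI.$$
Letting $n\to\infty$, we obtain $y^{1/2}\in\cI$ by monotone convergence.

Put $h=(y+h_0^2)^{1/2}$, where $h_0={\rm diag}(2^{-1},2^{-2},\dots)$. Since $h$ is the modulus of the column with entries $y^{1/2},h_0\in\cI$, it belongs to $\cI$. Fix $n$, and let $k\ge n$ be so large that $\norm{P_n(y_k^2-y)P_n}_\infty\le4^{-n}$. For $f\in D_k$ with $|f|\le1$, inequality \eqref{monotone} gives
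$$\norm{(T_kf)\xi}_H^2\le\langle y\xi,\xi\rangle+4^{-n}\norm{\xi}_H^2\le\norm{h\xi}_H^2,\qquad\xi\in P_nH.$$
Thus, $h\xi\mapsto(T_kf)\xi$ is a well-defined contraction on $hP_nH$. Extending it by zero on the orthogonal complement, we obtain the operator $u$ in \eqref{factor}.
\end{proof}

\section{A decomposition of averages}\label{s:dec}

Fix $T_k$ and $h$ as in Theorem \ref{domination}. We now split $T_kf$ into a column, a row and a diagonal part, and reduce the last one by averaging over $k$.

\begin{thm}\label{decomposition}
Let $n\ge1$, let $f\in D_n$ with $|f|\le1$, and let $\epsilon>0$. There are $m>n$ and $\alpha\in S$ supported in $(n,m]$ such that
$$\sum_k\alpha(k)T_kf=vh+hv^*+a+d,$$
where, with $\pi=P_m-P_n$,
\begin{enumerate}[{\rm (a)}]
\item $v=\pi v$ and $\norm{v}_\infty\le1$;
\item $a=\pi a\pi$ and $\norm{a}_\infty\le\epsilon$; if $s\ne2$, then also $\norm{a}_\cI\le\epsilon$;
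\item $\norm{d}_\cI\le\epsilon$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $x_k=T_kf$ for $k>n$. By Theorem \ref{domination}\eqref{square},
\begin{equation}\label{upper}
\Big\|\sum_{k>n}\alpha(k)x_k\Big\|_\cI\lesssim1,\qquad\alpha\in S.
\end{equation}
In particular, every matrix entry of $x_k$ is square summable in $k$, and so tends to $0$.

Let $l\ge n$. By this observation and Theorem \ref{domination}\eqref{factor}, there are $k>l$ and a contraction $u$ with
$$\norm{P_lx_kP_l}_\cI\le1/l,\qquad x_kP_l=uhP_l.$$
Choose $l'\ge k$ with $\norm{x_k-P_{l'}x_kP_{l'}}_\cI\le1/l$ and put $e=P_{l'}-P_l$. As $x_k$ is self-adjoint, we have
$$P_{l'}x_kP_{l'}=euhP_l+(euhP_l)^*+ex_ke+P_lx_kP_l.$$
Hence, $x_k-euh-(euh)^*-ex_ke$ is a sum of four operators, each of quasi-norm at most $\max\{1/l,\norm{h(\one-P_l)}_\cI\}$. This bound tends to $0$ as $l\to\infty$.

Carry out this construction for $l=l_1,l_2,\dots$, taking each $l_i$ large enough and $l_{i+1}\ge l_i'$. We obtain indices $k_i\in(l_i,l_i']$, pairwise orthogonal projections $e_i=P_{l_i'}-P_{l_i}$ and decompositions
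$$x_{k_i}=v_ih+hv_i^*+a_i+d_i,$$
in which $v_i=e_iv_i$ is a contraction, $a_i=e_ia_ie_i$ and $\norm{d_i}_\cI\le(2C)^{-i}\epsilon$.

For $\gamma\in S$, set $v=\sum_i\gamma(i)v_i$, $a=\sum_i\gamma(i)a_i$ and $d=\sum_i\gamma(i)d_i$, so that
$$\sum_i\gamma(i)x_{k_i}=vh+hv^*+a+d.$$
The $v_i$ have orthogonal ranges, whence $v^*v=\sum_i\gamma(i)^2v_i^*v_i\le\one$. By \eqref{qt}, $\norm{d}_\cI\le\epsilon$. These two estimates and \eqref{upper} show that $\norm{a}_\cI$ is bounded uniformly in $\gamma\in S$. Lemma \ref{average} now provides $\gamma\in S$ for which $a$ satisfies the estimates in (b). Put $\alpha(k_i)=\gamma(i)$ and $\alpha=0$ elsewhere, and take $m=l_i'$, where $i$ is the last index in the support of $\gamma$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

For a unit vector $\eta\in H$, the map $\xi\mapsto\langle\cdot,\eta\rangle\xi$ is an isometry of $H$ into $\cI$. Hence, $L_{2,2}(0,1)\hookrightarrow\cI$.

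Conversely, suppose that $L_{p,q}(0,1)\hookrightarrow\cI$. Fix $\nu\ge1$ and $f\in D_\nu$ with $|f|\le1$. The functions $f_j(t)=f(2^{\nu(j-1)}t\bmod1)$, $j\ge1$, are independent copies of $f$, and $f_j\in D_{\nu j}$. Put
$$F_N=\Big(\frac1N\sum_{j=1}^Nf_j^2\Big)^{1/2}.$$
We claim that
\begin{equation}\label{claim}
\norm{F_N}_{p,q}\asymp\norm{F_1}_{p,q},\qquad N\ge1,
\end{equation}
where, as always, the constants depend neither on $N$ nor on $f$.

Apply Theorem \ref{decomposition} successively to $f_1,f_2,\dots$, with $\epsilon=1/j$ and $n=n_j\ge\max\{\nu j,m_{j-1}\}$ at the $j$-th step. Here $m_j$ is the integer $m$ produced at the $j$-th step and $m_0=0$. This gives disjointly supported $\alpha_j\in S$, pairwise orthogonal projections $\pi_j=P_{m_j}-P_{n_j}$ and operators
$$z_j=\sum_k\alpha_j(k)T_kf_j=v_jh+hv_j^*+a_j+d_j.$$
For a set $J$ of $N$ indices, write $z_J=N^{-1/2}\sum_{j\in J}z_j$, and define $v_J$, $a_J$, $d_J$ in the same way. The distribution of $\sum_{j\in J}f_j^2$ depends only on $N$. Thus, by Theorem \ref{domination}\eqref{square},
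\begin{equation}\label{zJ}
z_J=v_Jh+hv_J^*+a_J+d_J,\qquad\norm{z_J}_\cI\asymp\norm{F_N}_{p,q}.
\end{equation}
Taking $N=1$, we see that $\{a_j\}$ is bounded in $\cI$. From now on, we let $j$ run through a subsequence along which $\norm{a_j}_\cI\to\beta$ and $v_j^*v_j\to W$ in the weak operator topology. Set $\lambda=\|W^{1/2}h\|_\cI$.

Fix $N$. Since $\beta=0$ unless $s=2$, we have $N^{\frac1s-\frac12}\beta=\beta$ in all cases. By Lemma \ref{disjoint}, there is a sequence of $N$-element sets $J$ with $\min J\to\infty$ along which
\begin{equation}\label{diag}
\norm{a_J}_\cI\to\beta.
\end{equation}
All limits in the rest of the proof of \eqref{claim} are taken along this sequence. As $N$ is fixed, $\norm{d_J}_\cI\to0$.

The $v_j$ have orthogonal ranges, so $v_J^*v_J=\frac1N\sum_{j\in J}v_j^*v_j$. Hence, $v_J$ is a contraction and $v_J^*v_J\to W$ in the weak operator topology. Since $h$ is compact, $hv_J^*v_Jh\to hWh$ in the uniform norm. It follows that $\mu(i;v_Jh)\to\mu(i;W^{1/2}h)$ for each $i$. Moreover, $\mu(i;v_Jh)\le\mu(i;h)$, and dominated convergence yields
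\begin{equation}\label{column}
\norm{v_Jh}_\cI=\norm{hv_J^*}_\cI\to\lambda.
\end{equation}

By \eqref{zJ}, \eqref{diag}, \eqref{column} and the quasi-triangle inequality,
$$\norm{F_N}_{p,q}\lesssim\lambda+\beta,\qquad\beta\lesssim\norm{F_N}_{p,q}+\lambda.$$
To estimate $\lambda$, let $Q_J=P_{n_j}$ with $j=\min J$. We have $Q_Jv_J=Q_Ja_J=0$, and therefore
$$hv_J^*=Q_Jz_J+(\one-Q_J)hv_J^*-Q_Jd_J.$$
The last two terms tend to $0$ in $\cI$, so $\lambda\lesssim\norm{F_N}_{p,q}$. Altogether, $\norm{F_N}_{p,q}\asymp\lambda+\beta$. The numbers $\lambda$ and $\beta$ were fixed before $N$ was chosen, and \eqref{claim} follows.

Now $F_1=|f|$ and $0\le F_N\le1$. By the law of large numbers, $F_N$ converges in measure to the constant $\norm{f}_2$. Hence, $\mu(t;F_N)\to\norm{f}_2$ for $0<t<1$, and $\norm{F_N}_{p,q}\to\norm{f}_2$ by dominated convergence. Letting $N\to\infty$ in \eqref{claim} and using homogeneity, we obtain
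$$\norm{f}_{p,q}\asymp\norm{f}_2,\qquad f\in\bigcup_{\nu\ge1}D_\nu.$$
For $f=\chi_{(0,2^{-k})}$, this reads $2^{-k/p}\asymp2^{-k/2}$, $k\ge1$, so $p=2$. For $f=\max_{1\le i\le k}2^{i/2}\chi_{(0,2^{-i})}$, we have
$$\norm{f}_{2,q}^q=1+(k-1)(1-2^{-q/2}),\qquad\norm{f}_2^2=\frac{k+1}2.$$
Thus, $k^{1/q}\asymp k^{1/2}$, $k\ge1$, and so $q=2$. \qed

\end{document}
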